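\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fqbar}{\overline{\F}_q}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Nonvanishing of hyperelliptic zeta functions]{A short proof of nonvanishing for hyperelliptic zeta functions over finite fields}
\author{Claude}
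\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a point of the critical line and let $q$ run over the powers of an odd prime. We show that the proportion of genus $g$ hyperelliptic curves over $\F_q$ whose zeta function vanishes at this point is $O(q^{-1/24})$, uniformly in $g$. Ellenberg, Li and Shusterman deduced the bound $O(q^{-1/276})$ from the homological stability theorem for Hurwitz spaces. We replace that theorem by a single induction on an explicit chain complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^k$ be a power of an odd prime $p$. By Weil's theorem, the zeta function $Z_C(s)$ of a smooth projective curve $C/\F_q$ has all its zeros on the line $\operatorname{Re}(s)=\frac12$. A given point of this line is expected to be a zero for very few hyperelliptic curves. To measure this uniformly in the genus, put
\begin{equation}
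h_{q,s}=\sup_{g\ge 1}\frac{|\{C\in\mathcal H_g(\F_q): Z_C(s)=0\}|}{|\mathcal H_g(\F_q)|},
\end{equation}
where $\mathcal H_g(\F_q)$ is the set of isomorphism classes of hyperelliptic curves (double covers of the line) of genus $g$ over $\F_q$. As in \cite{ELS}, the class of $C$ has weight $1/|\Aut C|$; Remark~\ref{unweighted} removes the weights.

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $s=\frac12+it$ with $t\in\R$. Then
\[
h_{p^k,s}\ll p^{-k/24}
\]
for all $k\ge1$, with an implied constant depending only on $p$ and $t$.
\end{theorem}

With $276$ in place of $24$, this is the main theorem of Ellenberg, Li and Shusterman \cite{ELS}. Our purpose is to simplify the proof, and the better exponent is a by-product.

Vanishing at $s=\frac12$ does occur infinitely often, by work of Li \cite{Li}, while Bui and Florea \cite{BF} showed that it occurs for less than $6\%$ of the curves of large genus. Recently Koymans, Pagano and Shusterman \cite{KPS} (for $q\equiv1\bmod 8$ and imaginary characters) and Shen \cite{Shen} (for all odd $q$) proved by higher $2$-descent that the proportion vanishing at $s=\frac12$ tends to $0$ as $g\to\infty$. Those results concern the central point only.

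We keep the strategy of \cite{ELS}. A zero at $s$ produces a Frobenius eigenvector in the $\ell$-torsion of the Jacobian, for a suitable prime $\ell$, and the trace formula bounds the average number of such eigenvectors (see also \cite{LT}). The difficulty is to bound the $i$th Betti number of a certain cover of the configuration space of $n$ points by $\ell^{O(i)}$, independently of $n$. In \cite{ELS} this bound comes from the stability theorem of Ellenberg, Venkatesh and Westerland \cite{EVW}, whose proof uses the connectivity of an arc complex, a spectral sequence, and a regularity theorem for modules over a noncommutative ring. Randal-Williams \cite{RW} recast that proof in homotopical algebra, and Landesman and Levy \cite{LL} generalized it. Ma \cite{Ma2} obtained a better stable range than ours, using a two-block filtration of a two-sided cone together with the known stable homology.

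The main idea here is that the standard chain complex of the braid group, whose basis consists of words cut into blocks, can be filtered by the length of the \emph{first} block. After dividing by one central element, this filtration shows that every homology class of low degree is a product of seven letters and another class. Such products vanish for an elementary reason. This argument, which is the proof of Lemma~\ref{vanishing}, takes the place of the stability theorem. We also do without Hurwitz schemes and big monodromy theorems. Apart from textbook material, we quote only Deligne's bound, tame specialization, and the standard free resolution for braid groups.

Several ingredients are borrowed. The ring $R$, the central element $U$, and the passage from stabilization to Betti number bounds are from \cite{EVW}. The quotient by $U$, and the nilpotent action of $R$ on its homology, are used in \cite{RW,LL}. The complex $A$ is dual to the bar complex of \cite{ETW}, and filtering it by blocks is an idea of Ma \cite{Ma1,Ma2}. What we contribute is the direct induction that combines them.

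\section{Main estimate and proof}

\subsection{Setup and notation}

For $n\ge3$, let $Q_{n,q}$ be the set of the $(q-1)(q^n-q^{n-1})$ squarefree polynomials of degree $n$ in $\F_q[x]$. For $f\in Q_{n,q}$, let $C_f$ be the smooth projective model of $y^2=f(x)$. It has genus $g=\lfloor (n-1)/2\rfloor$. Let $J_f$ be its Jacobian and $P_f\in\Z[T]$ the characteristic polynomial of the Frobenius endomorphism of $J_f$. This polynomial is monic, $P_f(0)=q^g$, and
\begin{equation}\label{zeta}
Z_{C_f}(s)=\frac{q^{-2gs}P_f(q^s)}{(1-q^{-s})(1-q^{1-s})}.
\end{equation}
Throughout, $\ell\neq p$ is an odd prime. For $a\in\F_\ell^\times$, let $m_a(f)$ be the number of nonzero $v\in J_f[\ell](\Fqbar)$ with $\Frob_q v=av$.

Let $\Conf_n$ be the scheme over $\Z[1/2\ell]$ of monic separable polynomials of degree $n$. The curves $C_f$ form a smooth proper family over it. Let $Y_n$ be the complement of the zero section in the $\ell$-torsion of the relative Jacobian. It is finite \'etale over $\Conf_n$, hence smooth and affine of relative dimension $n$, and $\F_\ell^\times$ acts on it by scalar multiplication.

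\subsection{Rational points on twists of $Y_n$}

The arithmetic estimate we need is the following.

\begin{proposition}\label{average}
If $q\ge(2\ell)^{24}$, then for all $n\ge3$ and all $a\in\F_\ell^\times$,
\[
\frac1{|Q_{n,q}|}\sum_{f\in Q_{n,q}}m_a(f)\le3.
\]
\end{proposition}

It rests on a topological estimate, proved in \S\S\ref{braids}--\ref{betti}.

\begin{proposition}\label{bettibound}
For $n\ge3$, the space $Y_n(\C)$ is connected, and $\dim H_i(Y_n(\C),\Q)\le(2\ell)^{8i+4}$ for all $i$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{average}]
Fix a prime $\lambda\ne p$. We first recall why $Y_n$ has the same Betti numbers over $\Fqbar$ as over $\C$. Let $\mathcal O$ be the ring of Witt vectors of $\Fqbar$, and let $X$ be a finite \'etale cover of the complement of a relative normal crossings divisor in a smooth proper $\mathcal O$-scheme. The tame specialization theorem says that the two geometric fibers of $X$ have isomorphic $\Q_\lambda$-cohomology, compatibly with automorphisms of $X$ (\cite[Th.\ finitude, Appendice]{SGA}; see \cite[Proposition~7.7]{EVW} for the same use). The space of ordered configurations is $M_{0,n+1}\times\mathbb A^1\times\mathbb G_m$, which is such a complement in $\overline M_{0,n+1}\times\P^1\times\P^1$. Apply the theorem to the pullback of $Y_n$ to this space and take $S_n$-invariants. With Poincar\'e duality we get
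\[
\dim H_c^{2n-i}(Y_{n,\Fqbar},\Q_\lambda)=\dim H_i(Y_n(\C),\Q).
\]

Let $Y_n^a$ be the twist of $Y_n$ over $\F_q$ whose Frobenius is $a^{-1}\Frob_q$. Its rational points are the pairs $(f,v)$ with $f\in Q_{n,q}$ monic and $v$ counted by $m_a(f)$. By Deligne \cite[3.3.4]{Del}, the eigenvalues of Frobenius on $H_c^j$ of any variety over $\F_q$ have absolute value at most $q^{j/2}$. The Grothendieck--Lefschetz trace formula and Proposition~\ref{bettibound} therefore give
\[
\sum_{f\text{ monic}}m_a(f)=|Y_n^a(\F_q)|\le q^n\Big(1+\sum_{i\ge1}(2\ell)^{8i+4}q^{-i/2}\Big)
\le q^n\Big(1+\sum_{i\ge1}6^{4-4i}\Big).
\]
The right side is less than $3(q^n-q^{n-1})$. Finally, $m_a(cf)$ equals $m_a(f)$ or $m_{-a}(f)$ according as $c\in\F_q^\times$ is a square or not. So the same bound holds for each of the $q-1$ leading coefficients.
\end{proof}

\begin{corollary}\label{modl}
If $q\ge(2\ell)^{24}$, $n\ge3$ and $a\in\F_\ell$, then the proportion of $f\in Q_{n,q}$ with $P_f(a)=0$ in $\F_\ell$ is at most $3/(\ell-1)$.
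\end{corollary}

\begin{proof}
If $P_f(a)=0$, then $a\neq0$ because $P_f(0)=q^g$, and $a$ is an eigenvalue of Frobenius on $J_f[\ell]$. Hence $m_a(f)\ge\ell-1$, and Proposition~\ref{average} applies.
\end{proof}

\subsection{The braid action}\label{braids}

The space $\Conf_n(\C)$ is aspherical, and its fundamental group is the braid group $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$. Call an element $w$ of $\F_\ell^n$ a \emph{word} of length $n$, and call it \emph{constant} if all its letters are equal. We let $B_n$ act on words by
\begin{equation}\label{action}
\sigma_j:\ (\dots,w_j,w_{j+1},\dots)\longmapsto(\dots,w_{j+1},\,2w_{j+1}-w_j,\dots).
\end{equation}
Thus $\sigma_j$ adds $w_{j+1}-w_j$ to both $w_j$ and $w_{j+1}$. It fixes the constant words and preserves the alternating sum $\alt(w)=w_1-w_2+w_3-\cdots$. The two lemmas of this subsection are classical, but their proofs are short.

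\begin{lemma}\label{orbits}
Two nonconstant words with the same length $n\geq 2$ and the same alternating sum lie in the same $B_n$-orbit.
\end{lemma}

\begin{proof}
If $w_j\ne w_{j+1}$, a power of $\sigma_j$ adds any prescribed element of $\F_\ell$ to both letters. This settles the case $n=2$. Let $n\ge3$ and let $w$ be nonconstant. If $w_{j-1}=w_j\ne w_{j+1}$, then $\sigma_j$ makes the letters in positions $j-1$ and $j$ different, so we can arrange that $w_1\ne w_2$. The orbit of $w$ then contains
\[
(c,\ w_2-w_1+c,\ w_3,\dots,w_n)
\]
for every $c\in\F_\ell$. The tail formed by the last $n-1$ letters is constant for at most one $c$. Since $\ell\ge3$, two given nonconstant words can be moved to words with the same first letter and with nonconstant tails. Now apply induction to the tails.
\end{proof}

\begin{lemma}\label{monodromy}
For $n\ge3$, the fiber of $Y_n(\C)\to\Conf_n(\C)$ is a quotient of the $B_n$-set of nonconstant words of length $n$ with alternating sum $0$.
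\end{lemma}

\begin{proof}
By Poincar\'e duality, the fiber over $f$ is $H^1(C_f,\F_\ell)\setminus\{0\}$. We may restrict to the homotopy equivalent space of those $f$ whose roots lie in the unit disc. There $\sqrt{f(2)}$ has a continuous branch, which provides a base point on $C_f$ above $x=2$.

The group $\pi=\pi_1(\C\setminus f^{-1}(0),2)$ is free on the standard loops $\gamma_1,\dots,\gamma_n$, and $\sigma_j$ replaces $(\gamma_j,\gamma_{j+1})$ by $(\gamma_{j+1},\gamma_{j+1}^{-1}\gamma_j\gamma_{j+1})$. Given a word $w$, let $\pi$ act on $\F_\ell$ with $\gamma_j$ acting by the reflection $z\mapsto w_j-z$. The resulting action of $\sigma_j$ on words is \eqref{action}.

The products $\gamma_i\gamma_j$ generate the subgroup $\pi'$ of index $2$ which is the fundamental group of $C_f$ punctured above the roots and $\infty$. Since $\gamma_i\gamma_j$ acts as translation by $w_i-w_j$, we obtain a homomorphism $\pi'\to\F_\ell$. It depends linearly on $w$, and it is zero exactly when $w$ is constant. The loops around the punctures are the conjugates of the $\gamma_j^2$ and of $(\gamma_1\cdots\gamma_n)^2$ (for odd $n$) or $\gamma_1\cdots\gamma_n$ (for even $n$). These all act trivially when $\alt(w)=0$. So we have an equivariant linear map
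\[
\{w\in\F_\ell^n:\alt(w)=0\}\longrightarrow H^1(C_f,\F_\ell)
\]
whose kernel consists of the constant words in the source. Its rank is $n-1$ for odd $n$ and $n-2$ for even $n$. In both cases this equals $2g$, so the map is onto.
\end{proof}

\subsection{Explicit bounds for the Betti numbers}\label{betti}

Let $W_n$ be the $\Q$-vector space whose basis is the set of words of length $n$. We compute $H_*(B_n,W_n)$ with the following resolution \cite{Sal,DS,Sq}, which goes back to the cell decomposition of Fox and Neuwirth \cite{FN}. The trivial module $\Z$ has a resolution by free right $\Z[B_n]$-modules, with a generator $e_\Gamma$ of degree $|\Gamma|$ for each $\Gamma\subseteq\{1,\dots,n-1\}$, and with
\[
\partial e_\Gamma=\sum_{j\in\Gamma}(-1)^{|\Gamma\cap[1,j)|}\,e_{\Gamma\setminus\{j\}}\sum_\tau\sgn(\tau)\,\tilde\tau .
\]
Here $S_\Gamma\subseteq S_n$ is generated by the transpositions $(i,i+1)$ with $i\in\Gamma$, the permutation $\tau$ runs over the shortest representatives of the cosets $S_{\Gamma\setminus\{j\}}\backslash S_\Gamma$, and $\tilde\tau$ is the shortest positive braid lifting $\tau$.

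Let $A_n$ be the tensor product of this resolution with $W_n$ over $B_n$, and put $A_0=\Q$. View $e_\Gamma\otimes w$ as the word $w$, cut after position $j$ for each $j\notin\Gamma$. Then $A_n$ has a basis of words cut into nonempty blocks, and $\dim A_n\le(2\ell)^n$. The $j$th term of $\partial$ makes a new cut after position $j$ and alters only the block being cut. This has two consequences.

\begin{enumerate}
\item[(a)] Under concatenation, $A=\bigoplus_nA_n$ is a differential graded algebra. As an algebra it is the tensor algebra on $\bigoplus_{m\ge1}E_m$, where $E_m$ is the span of the single blocks of length $m$ and lies in degree $m-1$. Moreover $\partial E_m\subseteq\bigoplus_{0<j<m}E_j\otimes E_{m-j}$.
\item[(b)] We have $H_i(A_n)=H_i(B_n,W_n)$. The product on homology is the one induced by $B_m\times B_n\subseteq B_{m+n}$, since concatenation is an equivariant map of resolutions.
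\end{enumerate}

The ring $R=\bigoplus_nR_n$, with $R_n=H_0(A_n)$, has as a basis the orbits $[w]$ of words. Put
\[
U=\sum_{c\in\F_\ell}c\otimes c\ \in E_1\otimes E_1\subseteq A_2 .
\]
This is a cycle of degree $0$, and we also write $U$ for its class in $R_2$.

\begin{lemma}\label{central}
The class $U$ is central in $H_*(A)$, and $R_{n+2}=UR_n$ for all $n\ge3$.
\end{lemma}

\begin{proof}
The braid $b=(\sigma_2\cdots\sigma_{n+1})(\sigma_1\cdots\sigma_n)\in B_{n+2}$ carries the first $n$ strands across the last two, so $b\sigma_jb^{-1}=\sigma_{j+2}$ for $j<n$. It sends the word $(w,c,c)$ to $(c,c,w)$, because each letter of $w$ undergoes the involution $z\mapsto2c-z$ twice. By (b), right and left multiplication by $U$ thus differ by the action of $b$ on $H_*(B_{n+2},W_{n+2})$. Inner automorphisms act trivially on group homology \cite[III.8.1]{Br}, so $U$ is central.

Let $n\ge3$ and let $w$ be a nonconstant word of length $n+2$. There are $\ell^{n-1}>\ell$ words $w'$ of length $n$ with $\alt(w')=\alt(w)$, so one of them is nonconstant. For this word $U[w']=\ell[w]$ by Lemma~\ref{orbits}. Thus $UR_n$ contains all nonconstant orbits. It contains the constant ones too, since $U[c,\dots,c]$ is $[c,c,c,\dots,c]$ plus a sum of nonconstant orbits.
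\end{proof}

Let $M=A/AU$, a complex of left $A$-modules. Right multiplication by $U$ is injective on the tensor algebra $A$, so there is an exact sequence of left $R$-modules
\begin{equation}\label{les}
H_i(A)\xrightarrow{\ \cdot U\ }H_i(A)\longrightarrow H_i(M)\longrightarrow H_{i-1}(A)\xrightarrow{\ \cdot U\ }H_{i-1}(A).
\end{equation}

\begin{lemma}\label{vanishing}
We have $H_i(M_n)=0$ whenever $n\ge8i+5$.
\end{lemma}

\begin{proof}
Being central, $U$ kills both the kernel and the cokernel of $\cdot\,U$ on $H_*(A)$. By \eqref{les}, $U^2$ kills $H_*(M)$. Since $R_7=U^2R_3$ by Lemma~\ref{central}, we get
\begin{equation}\label{seven}
R_7\cdot H_*(M)=0.
\end{equation}

We use induction on $i$. For $i=0$ we have $H_0(M_n)=R_n/R_{n-2}U$, which is zero for $n\ge5$ by Lemma~\ref{central}. Now let $i\ge1$ and $n\ge8i-1$. Splitting off the first block in both $A_n$ and $A_{n-2}$ gives a decomposition of vector spaces
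\[
M_n=\bigoplus_{m=1}^nE_m\otimes M_{n-m}.
\]
By (a), the differential does not increase $m$. So $M_n$ is filtered by subcomplexes, with successive quotients $E_m\otimes M_{n-m}$ on which $\partial$ acts through the second factor. The $i$th homology of such a quotient is
\[
E_m\otimes H_{i-m+1}(M_{n-m}).
\]
For $m\ge2$ this is zero by induction, because $n-m\ge8i-1-m\ge8(i-m+1)+5$. Hence the subcomplex $E_1\otimes M_{n-1}$ accounts for all of $H_i(M_n)$. In other words,
\[
H_i(M_n)=R_1\cdot H_i(M_{n-1})\qquad\text{for all }n\ge8i-1.
\]
If $n\ge8i+5$, we can apply this seven times in succession. We find $H_i(M_n)=R_7\cdot H_i(M_{n-7})$, which is zero by \eqref{seven}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bettibound}]
By \eqref{les} and Lemma~\ref{vanishing}, $H_i(A_{n-2})$ surjects onto $H_i(A_n)$ when $n\ge8i+5$. Therefore, for every $n$,
\[
\dim H_i(B_n,W_n)\le\max_{n'\le8i+4}\dim A_{n'}\le(2\ell)^{8i+4}.
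\]
Let $\Phi$ be the fiber of $Y_n(\C)\to\Conf_n(\C)$. By Lemmas~\ref{orbits} and~\ref{monodromy}, $B_n$ acts transitively on $\Phi$, so $Y_n(\C)$ is connected. By Lemma~\ref{monodromy}, $\Q[\Phi]$ is a subquotient of $W_n$. It is a direct summand, because $B_n$ acts on $W_n$ through a finite group. Thus $H_i(Y_n(\C),\Q)=H_i(B_n,\Q[\Phi])$ is a direct summand of $H_i(B_n,W_n)$.
\end{proof}

\section{Application to nonvanishing of $L$-functions}

Let $\chi_f$ be the quadratic character attached to $f\in Q_{n,q}$. Its $L$-function is the numerator in \eqref{zeta}, multiplied by $1\pm q^{-s}$ when $n$ is even. On the critical line, the conditions $L(s,\chi_f)=0$, $Z_{C_f}(s)=0$ and $P_f(q^s)=0$ are therefore equivalent.

\begin{theorem}\label{Lfunctions}
Fix an odd prime $p$ and a point $s=\frac12+it$. For all $q=p^k$ and all $n\ge3$,
\[
\frac{|\{f\in Q_{n,q}:L(s,\chi_f)=0\}|}{|Q_{n,q}|}\ll q^{-1/24},
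\]
with an implied constant depending only on $p$ and $t$.
\end{theorem}

\begin{proof}
Put $\beta=p^s$, so that $q^s=\beta^k$. If $\beta$ is not an algebraic integer, then neither is $\beta^k$, and no $P_f$ vanishes at it. Otherwise let $K=\Q(\beta)$, a number field that does not depend on $k$. We may assume that $k$ is large in terms of $p$ and $t$.

By the prime ideal theorem, $K$ has $(1+o(1))X/\log X$ prime ideals of norm at most $X$, and only $O(\sqrt X)$ of them have composite norm. So there is a prime ideal $\mathfrak l$ of $K$ whose norm is a prime $\ell>p$ with
\[
\tfrac14q^{1/24}\le\ell\le\tfrac12q^{1/24}.
\]
Let $a\in\F_\ell$ be the residue of $\beta^k$ modulo $\mathfrak l$. If $P_f(\beta^k)=0$, then $P_f(a)=0$ in $\F_\ell$. By Corollary~\ref{modl}, the proportion of such $f$ is at most $3/(\ell-1)\ll q^{-1/24}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $Q_{2g+1,q}\cup Q_{2g+2,q}$ is the set of squarefree binary forms of degree $2g+2$. The changes of variables between the equations $y^2=f(x)$ form a group $G$ of order $|\mathrm{GL}_2(\F_q)|$ acting on this set. Its orbits are the elements of $\mathcal H_g(\F_q)$, and its stabilizers are their automorphism groups. So each $C$ arises from exactly $|G|/|\Aut C|$ polynomials, and Theorem~\ref{Lfunctions} for $n=2g+1$ and $n=2g+2$ gives the result.
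\end{proof}

\begin{remark}\label{unweighted}
Theorem~\ref{main} remains true without the weights. For $g\le3$ the stabilizers have bounded order, so the weighted and unweighted proportions are comparable. For $g\ge4$, count orbits by Burnside's lemma. The identity and the hyperelliptic involution contribute twice the weighted count. Any other element of $G$ that fixes a form acts on $\P^1_{\Fqbar}$, in a suitable coordinate, by $x\mapsto cx$ with $c\ne1$ or by $x\mapsto x+1$. No eigenspace of such a substitution contains polynomials of two consecutive degrees, so the element fixes at most $q^{g+2}$ of the $\gg q^{2g+3}$ squarefree forms. As $|G|<q^4$, the unweighted proportion exceeds the weighted one by at most $O(q^{3-g})=O(q^{-1})$.
\end{remark}

\end{document}
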